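\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{property}{Property}
\newmdtheoremenv{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}

\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\TE}{\mathrm{TE}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

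\title{$\Ot(\sqrt{\log n})$ Rounds is Optimal for Massively Parallel\\ Maximal Independent Set, Unless Tree Evaluation Parallelizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strongly sublinear regime of Massively Parallel Computation (MPC), an $n$-vertex graph is spread over machines that hold $n^{\delta}$ words each, for a constant $\delta<1$. Since 2019, the fastest algorithm for Maximal Independent Set (MIS) in this regime has taken $\Ot(\sqrt{\log n})$ rounds. The best published lower bound is $\Omega(\log\log n)$; it is conditional and covers only component-stable algorithms. We show that the exponent $1/2$ is the right one, under the hypothesis that Tree Evaluation, with tables too large for one machine, needs a number of rounds linear in the height of the tree. Under this hypothesis, for every $\delta<1$, every MIS algorithm that uses polynomially many machines needs $\Omega(\sqrt{\log n}/(\log\log n)^4)$ rounds.

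\medskip

The bound follows from an \textbf{unconditional reduction}: one MIS computation and $O(1)$ further rounds evaluate a tree of that height. The reduction uses \textbf{planted grid graphs}, in which every MIS almost coincides with one hidden independent set. We write a computation into this hidden set in a way that leaves the distribution of the graph unchanged. Table lookups are carried out by a Reed--Muller self-reduction, one short piece of the address at a time.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Massively Parallel Computation (MPC) model~\cite{KSV10,GSZ11}, the edges of an $n$-vertex graph are distributed among many machines, which communicate in synchronous rounds. The cost of an algorithm is its number of rounds. In the \emph{strongly sublinear} regime, a machine holds only $n^{\delta}$ words for some constant $\delta<1$.

We consider the \emph{Maximal Independent Set (MIS)} problem. The classical algorithms of~\cite{Luby86,ABI86} solve it in $O(\log n)$ rounds, and Ghaffari and Uitto~\cite{GU19} lowered this to $\Ot(\sqrt{\log n})$. Improving their bound, ideally to $\poly(\log\log n)$, is regarded as one of the central open problems about the model~\cite{GG25}. The best published lower bound is exponentially smaller. It is $\Omega(\log\log n)$, assumes the 1-vs-2-cycle conjecture, and applies only to component-stable algorithms~\cite{GKU19,CDP21}.

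Assadi, Konrad, Naidu, and Sundaresan~\cite{AKNS24} determined the pass complexity of MIS in the semi-streaming model. They pointed out that their theorem can guide the search for MPC algorithms, but that it cannot be expected to carry over unconditionally, because superconstant MPC lower bounds imply new circuit lower bounds~\cite{RVW18}. What one can hope for in MPC is a tight reduction from a problem that appears plainly sequential.

We give such a reduction from \emph{Tree Evaluation}~\cite{CMWBS12}. Here, each leaf of a complete binary tree of height $T$ holds a $w$-bit word. Each internal node holds a table, with $N=2^{2w}$ rows, that maps the words of its children to its own word. The task is to evaluate the root. Working level by level takes $O(T)$ rounds. Our hypothesis (Hypothesis~\ref{hyp}) is that $\Omega(T)$ rounds are needed when a table is polynomially larger than a machine.

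\begin{result}[Formalized in Corollary~\ref{cor:main}]\label{res:lb}
Assume the Tree Evaluation hypothesis. For every constant $\delta<1$, every MPC algorithm for MIS with local memory $n^{\delta}$ and polynomially many machines needs
\[
\Omega\Big(\frac{\sqrt{\log n}}{(\log\log n)^4}\Big)
\]
rounds. Hence the algorithm of~\cite{GU19} is optimal up to a $\poly(\log\log n)$ factor.
\end{result}

The algorithm may be randomized, need not be component-stable, and may use unlimited local computation. Result~\ref{res:lb} is a consequence of the following statement, which needs no assumption.

\begin{result}[Formalized in Theorem~\ref{thm:main}]\label{res:red}
For every constant $\eps>0$, Tree Evaluation of height $\Theta(\sqrt{\log N}/(\log\log N)^4)$ reduces in $O(1)$ MPC rounds to MIS on $N^{1+\eps}$ vertices.
\end{result}

Weaker hypotheses therefore give weaker bounds. If Tree Evaluation needs $T^{c}$ rounds for some constant $c>0$, then MIS needs $(\log n)^{c/2-o(1)}$ rounds. In particular, a $\poly(\log\log n)$-round MIS algorithm would evaluate these trees exponentially faster than the level-by-level method.

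\subsection{Our Techniques}

Section~\ref{sec:overview} gives a fuller overview. The proof has three parts.

The first is \emph{combinatorial}. We construct graphs that are partitioned into cliques, with one \emph{planted} vertex per clique, such that every MIS contains almost all planted vertices.

The second is \emph{probabilistic}. We sample such a graph so that each edge depends on a single input bit, while the planted vertex of one random clique is the result of a deep computation. The graph reveals nothing about which clique this is, so an MIS algorithm cannot aim its few errors at it. This is a randomized encoding in the sense of Ishai and Kushilevitz~\cite{IK00}, with the MIS algorithm as decoder. Multiplications use Beaver's masking trick~\cite{Bea91}.

The third is \emph{algebraic}. We turn a table lookup into a sum of translations of an encoded table. The identity we use is the self-reduction of low-degree polynomials along lines~\cite{BF90}. Applying it to Tree Evaluation, so that all levels of the tree can reuse one register with arbitrary contents, is the idea of Cook and Mertz~\cite{CM24}.

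\subsection{More Context and Related Work}

\subsubsection*{The hypothesis}

A straight-line program in which every instruction looks up two earlier words in a table unfolds into a Tree Evaluation instance of the same depth. Our hypothesis thus says that such programs have no general superconstant speed-up in MPC. On a path instead of a tree, one can compose neighboring tables and finish in $O(\log T)$ rounds. On a tree, composing $j$ levels produces a table with $2^{2^j w}$ rows, so polynomial total memory allows only $j=O(1)$.

Chung, Ho, and Sun~\cite{CHS20} proved a related statement in the random oracle model: some sequential computations with data-dependent reads cannot be substantially accelerated in MPC. This is evidence for the hypothesis and not a proof of it. We are not aware of an earlier use of Tree Evaluation as an MPC hardness assumption, and we do not know whether the hypothesis follows from the 1-vs-2-cycle conjecture.

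\subsubsection*{Distributed and local lower bounds}

The bound of~\cite{GKU19} is lifted from the LOCAL lower bound of Kuhn, Moscibroda, and Wattenhofer~\cite{KMW16}. Khoury and Schild~\cite{KS26} recently raised the LOCAL bound for MIS to $\Omega(\log n/\log\log n)$. Lifting takes the logarithm of a LOCAL bound, so it cannot exceed $\log\log n$. Like~\cite{KS26}, we place large cliques on a low-degree skeleton, although our edges and our analysis are different. Like~\cite{KMW16}, we disguise each class of edges by decoys that only the next class can dismiss. Azarmehr, Behnezhad, Ghafari, and Sudan~\cite{ABGS25} proved a lower bound for non-adaptive local computation algorithms, which obstructs one particular route to improving~\cite{GU19}.

\subsubsection*{What remains open}

Our result does not apply to MPC with near-linear memory or to the Congested Clique, where $O(\log\log n)$ rounds suffice~\cite{GGKMR18}. It also does not cover maximal matching, because our graphs are not line graphs of graphs.

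\section{Technical Overview}\label{sec:overview}

This section is informal, and nothing later depends on it.

\subsection{A First Attempt}

The instances of~\cite{AKNS24} contain many nested sub-instances, together with edges that point to the ones an MIS must solve. They are hard in a stream, since each pass uncovers only one level of pointers. Parallel machines, however, can work on all sub-instances at once. We would like the pointers to be \emph{computed}, each from the results of several earlier lookups. There are two obstacles.

First, every independent set extends to an MIS. No gadget can therefore force the status of a vertex that the algorithm is able to locate.

Second, the natural way to represent an unknown address is to have one vertex for each possible value. This multiplies the size of the graph by $N$ for each level of the tree, which allows only $O(1)$ levels.

\subsection{Planting and Hiding}

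We arrange cliques, called \emph{blocks}, on a $k$-dimensional grid of side $\beta=\poly(k)$. The vertices of a block are the $k$-bit strings, and one of them is planted. Direction $j$ of the grid tests coordinate $j$. Along each line in that direction, the vertices whose \emph{last} wrong coordinate is $j$ form a clique. An independent set then has at most $k/\beta$ unplanted vertices per block on average. Each of those is adjacent to at most $k+1$ planted vertices, so every MIS contains most of the planted set.

The edges along a line must be built without knowing the bit under test. We arrange that they stay the same when one block of the line, the \emph{reader}, flips this bit, while the other $\beta-1$ blocks, the \emph{writers}, flip certain later coordinates, called a \emph{window}. The writers in turn obtain those coordinates as readers in later directions. A reader can add or multiply values that it obtains from different lines, so the process can evaluate a formula.

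Every bit that is read needs its own window, which by itself would make $k$ grow exponentially with the depth. We therefore alternate with a second kind of test, which merges all windows of a layer into $\log\beta$ bits. A formula of depth $D$ then costs a factor of only $2^{\Ot(D)}$ in the number of vertices.

Finally, we add a random pad to every coordinate and start the formula at a random block. The graph is then independent of that block, which removes the first obstacle.

\subsection{Reading a Table in Small Hops}

For the second obstacle, we take one copy of the grid for every position $y$ of an encoded table, and we let the computation run at all positions simultaneously. A Reed--Muller encoding expresses the entry at address $\alpha$ as a short sum of terms $\chi(y+\omega^{-1}\alpha)$, and the expression is valid for every $y$. A lookup thus becomes a sum of \emph{translations}. All levels of the tree use the same set of positions, so we pay for it only once.

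We perform a translation in $h$ \emph{hops}, each of which handles $f\approx(\log N)/h$ bits of the address. Different hops are made by different blocks, so they can all keep their $f$ bits in the same coordinates. One level of the tree then costs $\Ot(h+f)$ coordinates. With $h\approx f\approx\sqrt{\log N}$, a graph of polynomial size has room for about $\sqrt{\log N}$ levels.

One difficulty remains. The vertices with a wrong pointer are attached to wrong positions, and their edges expose the data stored there. This could reveal where the formula sits. We mask the data with random tables, whose values at the correct position become further things to compute. To keep this recursion under control, we show that each quantity can be delivered after multiplication by an \emph{arbitrary} known function of $y$. The \emph{plans} of Section~\ref{sec:plans} record this requirement.

\section{Preliminaries}

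\paragraph{Notation.} We write $[t]=\{1,\dots,t\}$. Logarithms are in base two. Bits and bit vectors are added modulo two.

\subsection{The MPC Model}

Each machine stores $s$ words, of length logarithmic in the input size. In one round, a machine applies an arbitrary function to its memory and to a shared random string, and then sends and receives at most $s$ words. The input is initially distributed arbitrarily, and a graph is given as a list of edges. Algorithms may be non-uniform. They must succeed with probability at least $2/3$ on every input.

\begin{fact}[cf.~\cite{GSZ11}]\label{fact:mpc}
If the amount of data is polynomial in $s$, then sorting and prefix sums take $O(1)$ rounds on polynomially many machines. The same holds for delivering one requested word to each of polynomially many machines, by broadcast trees, when the requests are determined by the shared random string.
\end{fact}

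\subsection{Tree Evaluation}

\begin{definition}
An instance of $\TE(w,T)$ is a complete binary tree of height $T$. Each leaf has a value in $\{0,1\}^w$. Each internal node has a table $\{0,1\}^w\times\{0,1\}^w\to\{0,1\}^w$, and its value is the table entry at the values of its two children. The output is the first bit of the value of the root. We write $N=2^{2w}$.
\end{definition}

For $T\le\sqrt w$, the input has size $N^{1+o(1)}$.

\begin{hypothesis}[Tree Evaluation hypothesis]\label{hyp}
For all constants $\delta<1$ and $C$, there is $c>0$ such that the following holds for all large $w$ and all $T\le\sqrt w$. Every MPC algorithm for $\TE(w,T)$ with local memory $N^{\delta}$ and at most $N^C$ machines takes at least $cT$ rounds.
\end{hypothesis}

\section{Planted Grid Graphs}\label{sec:graphs}

The graphs are built from the following data, which will not depend on the input.

\begin{definition}
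A \textbf{frame} consists of:
\begin{itemize}
\item a finite $\Ft$-vector space $Y$ of \emph{positions};
\item \emph{layers} $1,\dots,D$, divided into \emph{stages} of $L$ consecutive layers, and an integer $f\le 2L$;
\item a set of \emph{hop layers}, none of them the last layer of a stage, and a linear map $S_t:\Ft^f\to Y$ for each hop layer $t$.
\end{itemize}
We write $t^+$ for the last layer of the stage that contains $t$.
\end{definition}

Fix a frame with $D$ sufficiently large. Let $b=\lceil3\log D\rceil$, $\beta=2^b$, $A=\Ft^b$, and $B=\Ft\times A$. For $a\in A$, define the linear involution
\[
M_a:B\to B,\qquad M_a(\lambda,\mu)=(\lambda,\ \mu+\lambda a).
\]

\subsection{Coordinates and Tests}

We assign \textbf{ports} to the layers, and to an extra layer $0$, as follows.
\begin{itemize}
\item Layer $0$ has a single \emph{output port}.
\item Each layer $t\in[D]$ has ports $(t,i,1),\dots,(t,i,4)$ for every $i\in[b]$. A hop layer also has a \emph{hop port} $(t,i,5)$ for every $i\in[b]$.
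\item The last layer of each stage also has \emph{control ports}. These are $f$ \emph{pointer ports}, and $b+1$ \emph{mask ports} for each hop port of the stage.
\end{itemize}
Every port $\pi$ owns $b+2$ \textbf{coordinates}, all belonging to its layer. One is its \emph{bit}, also denoted by $\pi$. The other $b+1$ form its \emph{window} $[\pi]$. Let $J$ be the set of all coordinates and let $k=|J|$. There are $O(b^2D)$ ports, so
\begin{equation}\label{eq:k}
k=O(D\log^3D)\qquad\text{and}\qquad \beta\ge 20k(k+1).
\end{equation}

For $\tau\in\Ft^J$, we view $\tau_{[\pi]}$ as an element of $B$. For a hop port $\pi$, let $\tau_{m(\pi)}\in B$ consist of the bits of its mask ports. Let $P_t(\tau)\in\Ft^f$ consist of the bits of the pointer ports of layer $t^+$. For $t\in[D]$, define $Z_t(\tau)\in A$ by
\[
Z_t(\tau)_i=\tau_{(t,i,1)}\,\tau_{(t,i,2)}+\tau_{(t,i,3)}+\tau_{(t,i,4)}+\tau_{(t,i,5)},
\]
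where the last term is present only in hop layers. Set $Z_{D+1}=0$.

Each coordinate $j$, say of layer $t$, has a \textbf{test}. It consists of a \emph{reading} $\Lambda_j(\tau)\in B$ and a \emph{shift} $\sh_j(\tau)\in Y$:
\[
\begin{array}{l|l|l}
\text{coordinate }j & \Lambda_j(\tau) & \sh_j(\tau)\\ \hline
\text{bit of a non-hop port }\pi & (\tau_\pi,0)+\tau_{[\pi]} & 0\\
\text{bit of a hop port }\pi & (\tau_\pi,0)+\tau_{[\pi]}+\tau_{m(\pi)} & S_tP_t(\tau)\\
\text{window coordinate} & (\tau_j,\ Z_{t+1}(\tau)) & 0
\end{array}
\]
We call the tests in the middle row \emph{hop tests}.

\begin{claim}\label{clm:detect}
For any $\tau\ne\tau'$, some $j\in J$ has $\Lambda_j(\tau)+\Lambda_j(\tau')=(1,0)$ and $\sh_j(\tau)=\sh_j(\tau')$.
\end{claim}
\begin{proof}
Order the coordinates by layer, and within a layer put port bits before window coordinates. Then $\sh_j(\tau)$ and $\Lambda_j(\tau)+(\tau_j,0)$ depend only on coordinates after $j$. For a hop test in layer $t$, this uses $t^+>t$. Take $j$ to be the last coordinate in which $\tau$ and $\tau'$ differ.
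\end{proof}

\subsection{The Graphs}

The \textbf{grid} is $A^J$, with one direction for each coordinate. A \emph{line} in direction $j$ is a set of $\beta$ points $g$ that have the same restriction $g_{-j}$ to the other directions. We write $g=(p,q)$, where $p$ collects the directions of port bits and $q$ collects the directions of window coordinates. Let $q_{<t}$ be the part of $q$ in layers below $t$. A \textbf{block} is a pair $(g,y)\in A^J\times Y$.

\begin{definition}\label{def:state}
A \textbf{state} is a map $\sigma$ from blocks to $\Ft^J$ with two restrictions. The bit of each pointer port depends only on $p$. Every other coordinate of layer $t$ depends only on $(p,q_{<t},y)$.

A \textbf{labeling} $\theta$ consists of a function $\theta_j:A^J\times Y\to B$ for each $j\in J$. If $j$ is the bit of a hop port in layer $t$, then $\theta_j(g,z)$ depends only on $(p_{-j},q_{<t},z)$. For all other $j$, we have $\theta_j=0$.
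\end{definition}

States form a vector space over $\Ft$, and so do labelings.

\begin{definition}\label{def:graph}
The \textbf{planted grid graph} $G(\sigma,\theta)$ has a vertex $(g,y,\tau)$ for every block $(g,y)$ and every $\tau\in\Ft^J$. For $j\in J$ and $a=g_j$, the $j$-th \textbf{key} of this vertex is
\[
\Big(j,\quad g_{-j},\quad y+\sh_j(\tau),\quad M_a\Lambda_j(\tau)+(0,a)+o_j(g,y)\Big),
\]
where the \emph{offset} of the block is
\[
o_j(g,y)=M_a\Lambda_j(\sigma(g,y))+\theta_j\big(g,\ y+\sh_j(\sigma(g,y))\big).
\]
Two distinct vertices are adjacent if they lie in the same block or have a common key. The vertex $(g,y,\sigma(g,y))$ is the \textbf{planted} vertex of its block.
\end{definition}

By~\eqref{eq:k}, the number of vertices is $|Y|\cdot2^{k(b+1)}=|Y|\cdot2^{O(D\log^4D)}$.

\begin{observation}\label{obs:drop}
Suppose test $j$ is not a hop test. Adding any function of $(g_{-j},y)$ to the offsets $o_j(g,y)$ does not change the graph.
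\end{observation}

Indeed, two vertices with the same $j$-th key agree in $(g_{-j},y)$, so the added terms cancel. The next lemma is the only place where we use maximality.

\begin{lemma}\label{lem:force}
Every MIS of $G(\sigma,\theta)$ contains the planted vertex of at least $95\%$ of the blocks.
\end{lemma}
\begin{proof}
Let $K=\beta^k|Y|$ be the number of blocks. For a block $(g,y)$, write $z=y+\sh_j(\sigma(g,y))$. The $j$-th key of its planted vertex is
\[
\big(j,\ g_{-j},\ z,\ (0,g_j)+\theta_j(g,z)\big).
\]
Since $\theta_j$ does not depend on $g_j$, this key determines $g$. It then determines $y$, because the pointer bits of $\sigma$ do not depend on $y$. So no key belongs to two planted vertices. It follows that the planted vertices are independent, and that every vertex has at most $k+1$ planted neighbors.

Now let $(g,y,\tau)$ be unplanted, and let $j$ be given by Claim~\ref{clm:detect} for $\tau$ and $\sigma(g,y)$. As $M_a(1,0)+(0,a)=(1,0)$, the $j$-th key of this vertex is
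\[
\big(j,\ g_{-j},\ z,\ (1,0)+\theta_j(g,z)\big).
\]
There are only $kK/\beta$ keys of this form, and the vertices that have a given key form a clique. An independent set therefore has at most $kK/\beta$ unplanted vertices.

A planted vertex outside an MIS must be adjacent to one of these unplanted vertices. Hence at most $k(k+1)K/\beta\le K/20$ planted vertices are missing.
\end{proof}

\section{A Round Lower Bound for MIS}\label{sec:lb}

We can now state our results formally.

\begin{theorem}\label{thm:main}
For all constants $\delta,\eps\in(0,1)$, there is $\eta>0$ such that the following holds for all large $w$. Let $N^{1+\eps}\le n\le N^2$ and $1\le T\le\eta\sqrt w/\log^4w$. Suppose MIS on $n$-vertex graphs has an $R$-round MPC algorithm with local memory $n^{\delta}$ and $\poly(n)$ machines. Then $\TE(w,T)$ has an $(R+O(1))$-round MPC algorithm with local memory $O(n^{\delta})$ and $\poly(N)$ machines.
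\end{theorem}

\begin{corollary}\label{cor:main}
Assume Hypothesis~\ref{hyp}. For every constant $\delta\in(0,1)$, every MPC algorithm for MIS with local memory $n^{\delta}$ and $\poly(n)$ machines takes $\Omega(\sqrt{\log n}/(\log\log n)^4)$ rounds.
\end{corollary}
\begin{proof}
Choose $\eps\in(0,1)$ with $(1+\eps)\delta<1$. Given a large $n$, let $w$ be the largest integer with $N^{1+\eps}\le n$. Then $n\le(4N)^{1+\eps}\le N^2$, and $O(n^{\delta})\le N^{\delta'}$ for some constant $\delta'<1$. Theorem~\ref{thm:main} with $T=\lfloor\eta\sqrt w/\log^4w\rfloor$ and the hypothesis give $R+O(1)\ge cT$. Finally, $w=\Theta(\log n)$.
\end{proof}

The rest of this section defines an intermediate model of computation, expresses Tree Evaluation in it, and describes the hard distribution. Section~\ref{sec:analysis} analyzes that distribution.

\subsection{Plans}\label{sec:plans}

Fix a frame and a set $\cX$ of bit strings of equal length, the possible inputs. A \textbf{signal} is a function $d:\cX\times Y\to\Ft$. A \textbf{class} is a nonempty set of signals that is closed under multiplication by every function $\gamma:Y\to\Ft$. In particular, every class contains $0$.

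\begin{definition}\label{def:plan}
A \textbf{plan} is a finite set of nodes. Each node $\nu$ has a layer $t\in[D+1]$ and a class $\cD_\nu$, and is of one of four kinds.
\begin{itemize}
\item \textbf{Input node.} For all $d\in\cD_\nu$ and $y\in Y$, the value $d(x,y)$ depends on at most one bit of $x$. All nodes of layer $D+1$ are of this kind.
\item \textbf{Sum node.} It has successors $\nu',\nu''$ in layer $t+1$. Every $d\in\cD_\nu$ equals $d'+d''$ for some $d'\in\cD_{\nu'}$ and $d''\in\cD_{\nu''}$.
\item \textbf{Product node.} The same holds with $d=d'd''$.
\item \textbf{Hop node.} Here $t$ is a hop layer, and the node has a \emph{control} $c:\cX\to\Ft^f$. It has a successor $\nu'$ in layer $t+1$ that is not a hop node, and a successor $\nu''$ in layer $t^++1$, such that:
\begin{enumerate}
\item[(a)] for all $d\in\cD_\nu$ and $e\in Y$, the signal $d(x,\,y+e+S_tc(x))$ is in $\cD_{\nu'}$;
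\item[(b)] for all $\Phi:Y\times\Ft^f\to\Ft$, the signal $\Phi(y,c(x))$ is in $\cD_{\nu''}$.
\end{enumerate}
\end{itemize}
The plan \textbf{computes} $F:\cX\to\Ft$ if the signal $(x,y)\mapsto F(x)$ is in the class of some node $\nu_0$ of layer $1$.
\end{definition}

For every sum or product node and every signal $d$ in its class, we fix one decomposition $(d',d'')$ once and for all. Theorem~\ref{thm:main} will follow from two lemmas.

\begin{lemma}[Tree Evaluation has a shallow plan]\label{lem:plan}
Fix $\delta,\eps\in(0,1)$, let $w$ be large, and let $1\le T\le\sqrt w$. Instances of $\TE(w,T)$ can be encoded as strings $x$ of length $\poly(N)$, in $O(1)$ MPC rounds with local memory $N^{\delta}$ and $\poly(N)$ machines, so that the answer is computed by a plan with
\[
|Y|\le N^{1+\eps/4}\qquad\text{and}\qquad \sqrt w\le D=O(T\sqrt w).
\]
\end{lemma}

\begin{lemma}[Plans embed into MIS]\label{lem:embed}
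Suppose a plan with $D$ sufficiently large computes $F$. Then there is a random choice of \emph{coins}, independent of the input, that defines a vertex $v^\circ$ and a graph $G_x$ for every $x\in\cX$. All these graphs have the same set of $|Y|\cdot2^{O(D\log^4D)}$ vertices, and the following hold.
\begin{enumerate}
\item For fixed coins, whether two given vertices are adjacent in $G_x$ depends on at most one bit of $x$.
\item Let $I$ be the output on $G_x$ of a randomized algorithm that sees only the graph and returns an MIS with probability at least $2/3$. For every $x$, with probability at least $0.63$, we have $v^\circ\notin I$ if and only if $F(x)=1$.
\end{enumerate}
\end{lemma}

\subsection{A Plan for Tree Evaluation}

In this subsection we prove Lemma~\ref{lem:plan}.

\paragraph{Parameters.} Let $\kappa=\lceil(8/\eps)\log w\rceil$ and $\kappa'=\kappa+\lceil\log w\rceil+1$. Let $\FF$ be the field with $2^{\kappa'}$ elements, and identify $\{0,1\}^{\kappa}$ with a subset $H\subseteq\FF$. Set
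\[
m_0=\lceil\sqrt w/\kappa\rceil,\qquad h_0=\lceil w/(m_0\kappa)\rceil,\qquad h=2h_0,\qquad m=hm_0 .
\]
Pad the value of each tree node $u$ with zeros and cut it into \emph{chunks} $\ch_1(u),\dots,\ch_{h_0}(u)\in H^{m_0}$.

Let $Y=\FF^m$. We view a position as a sequence of $h$ \emph{digits}, each in $\FF^{m_0}\cong\Ft^f$, where $f=m_0\kappa'$. We have $m\kappa\le2(w+m_0\kappa)=(2+o(1))w$ and $\kappa'/\kappa\le1+\eps/8+o(1)$. Hence $|Y|=2^{m\kappa'}\le N^{1+\eps/4}$ and $m\le w$ for large $w$.

The \emph{address} $\alpha_u\in H^m$ of an internal node $u$ lists the chunks of its left child and then those of its right child. Thus each digit of $\alpha_u$ is a chunk of a child of $u$.

\paragraph{The encoding.} Let $u$ be an internal node, $i\in[h_0]$, and $v\in H^{m_0}$. Consider the function on $H^m$ that is $1$ at the addresses whose table entry at $u$ has $i$-th chunk $v$, and is $0$ elsewhere, including at addresses with nonzero padding. Let $Q_{u,i,v}$ be the polynomial over $\FF$, of degree less than $|H|$ in each variable, that extends this function. Its total degree is less than $m|H|<|\FF|-1$.

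Fix an $\Ft$-linear map $\bit:\FF\to\Ft$ with $\bit(1)=1$. The string $x$ consists of the bits $\bit(Q_{u,i,v}(z))$ for all internal $u$, all $i,v$, and all $z\in Y$, together with the bits $\mathbf 1[\ch_i(u)=v]$ for all leaves $u$ and all $i,v$. It determines the instance, so chunks and addresses are functions of $x$.

There are $2^{O(\sqrt w)}$ polynomials, and we can evaluate them all in parallel. Split the $m$ variables into $O(1/\delta)$ groups, each with at most $N^{\delta/2}$ assignments over $\FF$. Extend one group at a time from $H$ to $\FF$. For each setting of the other variables, this is a computation on a single machine. By Fact~\ref{fact:mpc}, the whole encoding takes $O(1)$ rounds.

Since $\sum_{\omega\in\FF}\omega^e=0$ for $0\le e<|\FF|-1$, each of our polynomials satisfies $Q(\alpha)=\sum_{\omega\ne0}Q(\alpha+\omega y)$ for all $\alpha,y\in Y$. Put $\chi_{u,i,v,\omega}(x,z)=\bit(Q_{u,i,v}(\omega z))$. Then, for every $y\in Y$,
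\begin{equation}\label{eq:rm}
\mathbf 1[\ch_i(u)=v]=\sum_{\omega\in\FF\setminus\{0\}}\chi_{u,i,v,\omega}\big(x,\ y+\omega^{-1}\alpha_u\big).
\end{equation}

\paragraph{The classes.} Call a signal $\chi$ a \emph{literal} if, for each $y$, the function $\chi(\cdot,y)$ is one fixed bit of $x$. Each $\chi_{u,i,v,\omega}$ is a literal, and so is any translate of a literal by a fixed position. For $\alpha\in Y$, let $\alpha^{>\ell}$ be $\alpha$ with its first $\ell$ digits set to zero. For $\omega\neq0$ and $0\le\ell\le h$, define
\begin{align*}
\cC(u,i)&=\big\{\Phi(y,\ch_i(u))\ :\ \Phi:Y\times H^{m_0}\to\Ft\big\},\\
\cR(u,\omega,\ell)&=\big\{\gamma(y)\cdot\chi\big(x,\ y+(\omega^{-1}\alpha_u)^{>\ell}\big)\ :\ \gamma:Y\to\Ft,\ \chi\text{ a literal}\big\}.
\end{align*}
Both are classes. The signal that equals the answer at every position lies in $\cC(\text{root},1)$.

\paragraph{The frame.} Let $L_0=m_0\kappa+\kappa'$ and $L=L_0+2h$. Then $\sqrt w\le L=O(\sqrt w)$ and $f\le2L$. There are $T+1$ stages, so $D=(T+1)L$. Within each stage, layer number $L_0+2\ell-1$ is a hop layer for each $\ell\in[h]$, and its map $S_t$ is the inclusion of the $\ell$-th digit into $Y$.

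\paragraph{The nodes.} Stage $s$ handles the tree nodes $u$ of depth $s-1$. Below, layers are numbered within this stage, so that layer $L+1$ is the first layer of the next stage. For each such $u$ and each $i$, put a node with class $\cC(u,i)$ in layer $1$. Make it the root of a complete binary tree of sum nodes, whose $2^{L_0}$ leaves lie in layer $L_0+1$ and are indexed by the pairs $(v,\omega)\in H^{m_0}\times\FF$.
\begin{itemize}
\item If $u$ is a leaf of the instance, then leaf $(v,\omega)$ is an input node with class $\{\gamma(y)\mathbf 1[\ch_i(u)=v]:\gamma:Y\to\Ft\}$.
\item If $u$ is internal, then leaf $(v,\omega)$ has class $\cR(u,\omega,0)$ for $\omega\ne0$. For $\omega=0$, it is an input node with class $\{0\}$.
\end{itemize}
The class of each intermediate sum node consists of all sums of one signal from each of its two successors. The root is then a valid sum node, by~\eqref{eq:rm} and the expansion $\Phi(y,\ch_i(u))=\sum_v\Phi(y,v)\mathbf 1[\ch_i(u)=v]$.

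It remains to continue from the nodes with class $\cR(u,\omega,0)$. For $\ell=1,\dots,h$, the node with class $\cR(u,\omega,\ell-1)$ is a hop node in layer $L_0+2\ell-1$. Its control $c$ is the $\ell$-th digit of $\omega^{-1}\alpha_u$. This digit equals $\omega^{-1}\ch_{i'}(u')$ for a fixed child $u'$ of $u$ and a fixed $i'$. We take $\nu''$ to be the node with class $\cC(u',i')$ in layer $L+1$, which gives condition~(b).

For condition~(a), let $d\in\cR(u,\omega,\ell-1)$ be given by $\gamma$ and $\chi$. Adding $S_tc(x)$ cancels the $\ell$-th digit, so
\[
d\big(x,\ y+e+S_tc(x)\big)=\gamma\big(y+e+S_tc(x)\big)\cdot\chi\big(x,\ y+e+(\omega^{-1}\alpha_u)^{>\ell}\big).
\]
The first factor is in $\cC(u',i')$ and the second is in $\cR(u,\omega,\ell)$. Accordingly, $\nu'$ is a product node in layer $L_0+2\ell$ whose class consists of all products of a signal from $\cC(u',i')$ and a signal from $\cR(u,\omega,\ell)$.

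One successor of $\nu'$ has class $\cR(u,\omega,\ell)$. It is the next hop node if $\ell<h$, and it is an input node if $\ell=h$. The other successor has class $\cC(u',i')$. It leads to the node with this class in layer $L+1$ through a chain of sum nodes that all have the same class, using $d=d+0$. For $\ell=h$ the chain is empty. This completes the plan and the proof of Lemma~\ref{lem:plan}. \qed

\subsection{The Hard Distribution}\label{sec:dist}

We now construct the graphs of Lemma~\ref{lem:embed}. Fix a plan that computes $F$.

\begin{mdframed}
\textbf{The distribution of $(G_x,v^\circ)$.}
\begin{enumerate}
\item The coins are a state $r$, a labeling $\rho$, and a \emph{root} block $(g^\circ,y^\circ)$ with $g^\circ=(p^\circ,q^\circ)$. They are chosen uniformly and independently.
\item From $x$ and the coins, define a state $\varphi$ and a labeling $\psi$ as described below.
\item Let $G_x=G(r+\varphi,\ \rho+\psi)$ and $v^\circ=(g^\circ,y^\circ,r(g^\circ,y^\circ))$.
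\end{enumerate}
\end{mdframed}

The reduction never computes $\varphi$ or $\psi$. We will see that they almost entirely cancel from the edges.

\subsubsection*{Active Points}

We first lay the plan out on the $p$-part of the grid. The point $p^\circ$ is \textbf{active}, has layer $0$, and \textbf{uses} the output port with \emph{target} $\nu_0$.

Suppose an active point $p$ uses a port $\pi$ of layer $t$ with target $\nu$. Then each of the $\beta-1$ points $p'$ that differ from $p$ only in direction $\pi$ is active. We call $p'$ a \emph{child} of $p$ through $\pi$. It has layer $t+1$ and node $\nu$.

An active point of layer $t\ge1$ uses the following ports, for all $i\in[b]$, according to the kind of its node.
\begin{itemize}
\item Input: no ports.
\item Sum: $(t,i,3)$ with target $\nu'$, and $(t,i,4)$ with target $\nu''$.
\item Product: $(t,i,1)$ and $(t,i,3)$ with target $\nu'$, and $(t,i,2)$ and $(t,i,4)$ with target $\nu''$.
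\item Hop: $(t,i,5)$ with target $\nu'$, and every control port of layer $t^+$ with target $\nu''$.
\end{itemize}

\begin{property}\label{prop:tree}
An active point of layer $t\ge1$ agrees with $p^\circ$ in all directions of layers at least $t$. It differs from $p^\circ$ in exactly one direction of layer $t-1$, namely the port through which it is a child. In particular, its parent, layer, and node are well defined, and a point $p$ that uses $\pi$ has $p_\pi=p^\circ_\pi$.
\end{property}
\begin{proof}
A point of layer $t$ uses only ports of layers at least $t$, so the first two statements follow by induction. Given an active point $p\ne p^\circ$, we recover its parent by resetting the direction of highest layer in which it differs from $p^\circ$.
\end{proof}

Call a line in direction $\pi$ \textbf{live} if the $p$-part of one of its points uses $\pi$. By Property~\ref{prop:tree}, that point is unique. We call it the \emph{reader} of the line. The other points of the line are its children, and we call them the \emph{writers}.

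\subsubsection*{The State $\varphi$ and the Labeling $\psi$}

For each $q$, each active $p$, and each port $\pi$ that $p$ uses, we will \emph{assign} a signal $d_{p,q,\pi}$ to $\pi$. This determines the corresponding port bit:
\[
\varphi_\pi(p,q,y)=d_{p,q,\pi}(x,y).
\]
The output port at $p^\circ$ is assigned the signal $(x,y)\mapsto F(x)$.

\paragraph{From a port to the children.} Let $p'$ be a child of $p$ through a port $\pi$ of layer $t$. The \textbf{demand} of $p'$ is the signal $d^*_{p',q}$ defined as follows. If $\pi$ is not a hop port, then $d^*_{p',q}=d_{p,q,\pi}$. If $\pi$ is a hop port and $c$ is the control of the node of $p$, then
\begin{equation}\label{eq:demand}
d^*_{p',q}(x,y)=d_{p,q,\pi}\Big(x,\ y+S_t\big(r_t(p')+r_t(p)+c(x)\big)\Big).
\end{equation}
Here $r_t(p)$ denotes $P_t(r(p,q,y))$, which depends only on $p$. In both cases, set
\begin{equation}\label{eq:window}
\varphi_{[\pi]}(p',q,y)=d^*_{p',q}(x,y)\cdot\big(1,\ p'_\pi+p^\circ_\pi\big).
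\end{equation}
Define the \textbf{slope} of $p'$ by
\[
\zeta(p',q)=\sum_{j\in[\pi]}\big(1,\ p'_\pi+p^\circ_\pi\big)_j\cdot q_j\ \in A .
\]

\paragraph{From a point to its ports.} Let $p$ be an active point of layer $t\ge1$ whose node is not an input node. For each $i\in[b]$, let $d=\zeta(p,q)_i\cdot d^*_{p,q}$, and assign signals as follows.
\begin{itemize}
\item \emph{Sum node}, with $d=d'+d''$. Assign $d'$ to $(t,i,3)$ and $d''$ to $(t,i,4)$.
\item \emph{Product node}, with $d=d'd''$. Let $r'(y)$ and $r''(y)$ be the bits of $r(p,q,y)$ at ports $(t,i,1)$ and $(t,i,2)$. Assign $d'$, $d''$, $r''d'$, and $r'd''$ to $(t,i,1),\dots,(t,i,4)$, in this order.
\item \emph{Hop node}, with control $c$. Assign $d$ to $(t,i,5)$.
\end{itemize}
At a hop node we also assign signals to the control ports. The pointer ports get the bits of $c(x)$. For every hop port $\pi$ of the stage, say in layer $t'$, the mask ports of $\pi$ get the bits of
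\begin{equation}\label{eq:mask}
M_{p_\pi}\,\rho_\pi\Big((p,q),\ y+S_{t'}\big(r_{t'}(p)+c(x)\big)\Big).
\end{equation}

All entries of $\varphi$ that have not been specified are zero.

\paragraph{The labeling.} Let $\pi$ be a hop port of layer $t$. Let $g$ lie on a live line in direction $\pi$, with reader $(p,q)$ whose node has control $c$. Set
\begin{equation}\label{eq:psi}
\psi_\pi(g,z)=d_{p,q,\pi}\Big(x,\ z+S_t\big(r_t(p)+c(x)\big)\Big)\cdot\big(1,\ p^\circ_\pi\big).
\end{equation}
All other entries of $\psi$ are zero.

\subsubsection*{Basic Properties}

\begin{property}\label{prop:valid}
The demand of every active point other than $p^\circ$ lies in the class of its node, so the decompositions above exist. Moreover, $\varphi$ is a state and $\psi$ is a labeling.
\end{property}
\begin{proof}
The first statement holds for the children of $p^\circ$ by the choice of $\nu_0$. It passes to later points by induction. For sum and product nodes, use closure under multiplication by functions of $y$. For hop ports, use condition~(a) of Definition~\ref{def:plan}. For control ports, use condition~(b).

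For the second statement, we claim that a signal assigned to a port of layer $t$ depends on $q$ only through $q_{<t}$. By induction, the demand of a point of layer $t$ depends only on $q_{<t-1}$. Its slope depends only on the directions of layer $t-1$, and the pads $r',r''$ depend only on $q_{<t}$. The masks~\eqref{eq:mask} depend only on $q_{<t'}$, and $t'$ is smaller than the layer of the control ports. This proves the claim, which by~\eqref{eq:window} and~\eqref{eq:psi} also covers the windows and $\psi$. Finally, the pointer bits of $\varphi$ are either zero or bits of $c(x)$, where $c$ is determined by $p$.
\end{proof}

\begin{property}\label{prop:z}
Let $t\in[D+1]$. If $p$ is an active point of layer $t$ whose node is not an input node, then at every block $(p,q,y)$,
\[
Z_t(r+\varphi)=Z_t(r)+d^*_{p,q}(x,y)\cdot\zeta(p,q).
\]
For every other $p$, we have $Z_t(r+\varphi)=Z_t(r)$.
\end{property}
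\begin{proof}
For sum and hop nodes, only bits that appear linearly in $Z_t$ are changed. For product nodes, use the identity $(r'+d')(r''+d'')+r''d'+r'd''=r'r''+d'd''$. No other point uses a port that appears in $Z_t$.
\end{proof}

\section{Analysis of the Hard Distribution}\label{sec:analysis}

Write $\sigma=r+\varphi$ and $\theta=\rho+\psi$. We prove the two parts of Lemma~\ref{lem:embed} in turn and then deduce Theorem~\ref{thm:main}.

\subsection{Step 1: Every Edge Depends on One Input Bit}

Fix the coins. The input can affect a key only through the offsets, so we compute the offsets for each of the three kinds of test. In each claim, $a$ is the entry of $g$ in the direction of the test.

\begin{claim}\label{clm:plain}
Let $\pi$ be a non-hop port. Up to adding a function of $(g_{-\pi},y)$, the offset $o_\pi(g,y)$ does not depend on $x$.
\end{claim}
\begin{proof}
The reading is linear, so $o_\pi=M_a\Lambda_\pi(r)+M_a\Lambda_\pi(\varphi)$. On a line that is not live, the second term is zero. On a live line, let $\lambda$ be the value of $\varphi_\pi$ at the reader, at position $y$.

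The reader has $a=p^\circ_\pi$ and $\Lambda_\pi(\varphi)=(\lambda,0)$. By~\eqref{eq:window}, a writer has $\Lambda_\pi(\varphi)=\lambda\cdot(1,a+p^\circ_\pi)$. In both cases,
\begin{equation}\label{eq:common}
M_a\Lambda_\pi(\varphi)=\lambda\cdot(1,p^\circ_\pi),
\end{equation}
which is constant along the line.
\end{proof}

\begin{claim}\label{clm:hop}
Let $\pi$ be a hop port. Then $o_\pi(g,y)$ does not depend on $x$.
\end{claim}
\begin{proof}
Let $t$ be the layer of $\pi$, and let $z=y+\sh_\pi(\sigma(g,y))$. We first show that
\begin{equation}\label{eq:cancel}
M_a\big((\varphi_\pi,0)+\varphi_{[\pi]}\big)=\psi_\pi(g,z).
\end{equation}
On a line that is not live, both sides are zero. Consider a live line whose reader $p$ has control $c$.

At the reader, $z=y+S_t(r_t(p)+c(x))$, and~\eqref{eq:cancel} is the definition~\eqref{eq:psi}. A writer $p'$ does not have a hop node, so $\varphi$ vanishes on its pointer bits and $z=y+S_tr_t(p')$. By~\eqref{eq:demand}, its demand at $y$ equals $d_{p,q,\pi}(x,\,z+S_t(r_t(p)+c(x)))$. The calculation in~\eqref{eq:common} now gives~\eqref{eq:cancel}.

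Substituting~\eqref{eq:cancel} into the definition of the offset cancels $\psi$ and leaves
\[
o_\pi(g,y)=M_a\Lambda_\pi(r)+M_a\varphi_{m(\pi)}+\rho_\pi(g,z).
\]
Suppose the $p$-part of $g$ is active and has a hop node in the stage of $t$. Then~\eqref{eq:mask} says that $\varphi_{m(\pi)}=M_a\rho_\pi(g,z)$, so the last two terms cancel. Otherwise, $\varphi$ vanishes on all control bits of this stage. Then $\varphi_{m(\pi)}=0$, and $z$ does not depend on $x$. In either case the offset is independent of $x$.
\end{proof}

\begin{claim}\label{clm:window}
Let $j$ be a window coordinate. Up to adding a function of $(g_{-j},y)$, the offsets $o_j(g,y)$ on a given line and at a given position $y$ all depend on at most one common bit of $x$.
\end{claim}
\begin{proof}
Let $t$ be the layer of $j$, so that $a=q_j$. Let $W$ be the set of window coordinates of layer $t$, and put
\[
U=\sum_{j'\in W}\varphi_{j'}\cdot q_{j'}.
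\]
By~\eqref{eq:window}, $U=d^*_{p,q}(x,y)\,\zeta(p,q)$ if $p$ is active of layer $t+1$, and $U=0$ otherwise. Let $E=U$ if $p$ is active of layer $t+1$ and has an input node, and let $E=0$ otherwise. By Property~\ref{prop:z}, $Z_{t+1}(\sigma)=Z_{t+1}(r)+U+E$. Therefore
\[
o_j=\big(r_j,\ Z_{t+1}(r)+r_jq_j\big)+\big(\varphi_j,\ U+\varphi_jq_j\big)+(0,E).
\]
The first term does not depend on $x$. The second is constant along the line, because $U+\varphi_jq_j$ omits the summand for $j$, and no $\varphi_{j'}$ with $j'\in W$ depends on $q_j$.

The third term is zero unless $p$ has an input node. In that case it depends on $x$ only through $d^*_{p,q}(x,y)$. The signal $d^*_{p,q}$ is the same along the whole line and lies in the class of an input node. Its value at $y$ thus depends on at most one bit of $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}, part 1]
Two vertices of the same block are always adjacent, so consider vertices of different blocks. By Claims~\ref{clm:plain} and~\ref{clm:hop} and Observation~\ref{obs:drop}, whether they share the key of a port bit does not depend on $x$. They can share the key of a window coordinate $j$ only if they have the same position and their grid points differ exactly in direction $j$. This is possible for at most one $j$, and Claim~\ref{clm:window} applies to it.
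\end{proof}

\subsection{Step 2: The Root is Hidden}

\begin{claim}\label{clm:uniform}
For every input $x$ and every choice of the root, the pair $(\sigma,\theta)$ is uniformly distributed over all pairs of a state and a labeling.
\end{claim}
\begin{proof}
Fix $x$ and the root, which fixes the active points and their nodes. Divide the entries of a pair (state, labeling) into groups, in the following order. The first group contains the bits of all pointer ports. Then, for $t=0,\dots,D$, there are two groups:
\begin{enumerate}
\item[(i)] the bits of the ports $(t,i,1)$ and $(t,i,2)$, for $i\in[b]$;
\item[(ii)] all remaining coordinates of layer $t$, and the labels of the hop ports of layer $t$.
\end{enumerate}
We check that each group of $(\varphi,\psi)$ depends only on earlier groups of $(r,\rho)$.

The pointer bits of $\varphi$ depend on neither $r$ nor $\rho$. By induction, the demand of a point of layer $t$ depends only on the pointer bits of $r$ and on entries of $(r,\rho)$ in layers below $t$. Group~(i) of layer $t$ is determined by these demands.

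Group~(ii) depends on these demands and on three further things: the pads $r',r''$, which lie in group~(i); the pointer bits of $r$; and, for mask ports and their windows, labels of $\rho$ in layers below $t$. All of these come earlier.

The map $(r,\rho)\mapsto(r+\varphi,\rho+\psi)$ is therefore triangular, and hence a bijection. It carries the uniform distribution to itself.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}, part 2]
By Claim~\ref{clm:uniform}, the root is independent of $(\sigma,\theta)$. It is thus also independent of the graph and of the output $I$ of the algorithm. With probability at least $2/3$, the set $I$ is an MIS. Conditioned on this, Lemma~\ref{lem:force} shows that $I$ contains the planted vertex of the root block with probability at least $0.95$.

At the root block, $\varphi$ equals $F(x)$ on the bit of the output port and is zero elsewhere. If $F(x)=0$, then $v^\circ$ is the planted vertex, so $v^\circ\in I$. If $F(x)=1$, then $v^\circ$ is another vertex of the same block, so $v^\circ\notin I$. The answer is therefore correct with probability at least $\frac23\cdot0.95>0.63$.
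\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{thm:main}}

Encode the instance of $\TE(w,T)$ as a string $x$ by Lemma~\ref{lem:plan}, and apply Lemma~\ref{lem:embed} to the resulting plan. The number of vertices of $G_x$ is at most
\[
N^{1+\eps/4}\cdot2^{O(T\sqrt w\log^4w)}\le N^{1+\eps}\le n,
\]
provided that $\eta$ is small enough. Add isolated vertices to reach exactly $n$. An MIS of the padded graph restricts to an MIS of $G_x$.

Take the coins from the shared random string, and assign one machine to each pair of vertices. By part~1 of Lemma~\ref{lem:embed}, the coins tell this machine which single bit of $x$ it needs in order to decide whether its pair is an edge. By Fact~\ref{fact:mpc}, we can deliver these bits and sort the resulting edges in $O(1)$ rounds. After sorting, the placement of the edges on machines is a function of the graph alone.

Run the MIS algorithm for $R$ rounds, on its own machines and with a fresh part of the random string. Output $1$ exactly when $v^\circ$ is not in the set it returns. By part~2 of Lemma~\ref{lem:embed}, this is the answer to the instance with probability at least $0.63$. A majority vote over a constant number of independent parallel copies raises the probability to $2/3$.

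In total we use $R+O(1)$ rounds, local memory $O(n^{\delta})$, and $\poly(N)$ machines. This proves Theorem~\ref{thm:main}. \qed

\end{document}
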